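# The Cahn–Hilliard tumor growth system with singular potentials: well-posedness and sharp relaxation rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Hilhorst proved well-posedness of a relaxed Cahn–Hilliard tumor growth system for very general potentials, but removed the relaxation only for smooth potentials of at most quartic growth. We remove it in their full class, which includes the logarithmic and double obstacle potentials and proliferation functions vanishing in the pure phases. We determine exactly which finite-energy data admit a solution of the unrelaxed system, and prove that the phase field and nutrient are unique. Under a mild condition, satisfied by all the standard potentials, the relaxation error is $O(\alpha^{1/2}+\tau)$. For the potentials for which the rate $O(\alpha^{1/2}+\tau^{1/2})$ was known, we obtain $O(\alpha+\tau)$. All these exponents are optimal.

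## 1. Setting and results

Let $\Omega\subset\mathbb R^3$ be bounded, connected and smooth, and let $T>0$. Put
$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{w\in H^2(\Omega):\partial_\nu w=0\}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$. The norms of $V^*$ and $L^r(\Omega)$ are $\|\cdot\|_*$ and $\|\cdot\|_r$, and $\bar w$ is the mean of $w$. We abbreviate $L^r(0,T;X)$ to $L^r(X)$, and similarly for $H^1(X)$ and $C(X)$.

Problem $(P_{\alpha,\tau})$ is
$$\partial_t(\alpha\mu+u)-\Delta\mu=p(u)(\sigma-\gamma\mu),\tag{1.1}$$
$$\mu=\tau\partial_tu-\Delta u+\xi+\pi(u),\qquad \xi\in\beta(u),\tag{1.2}$$
$$\partial_t\sigma-\Delta\sigma=-p(u)(\sigma-\gamma\mu),\tag{1.3}$$
with homogeneous Neumann conditions and $u(0)=u_0$, $\sigma(0)=\sigma_0$, $(\alpha\mu)(0)=\alpha\mu_0$. Either $\alpha,\tau\in(0,1)$, which is the *relaxed* problem, or $\alpha=\tau=0$. The latter problem is denoted $(P_0)$. It is the model of [10] without chemotaxis.

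Throughout we make the structural assumptions of [1] and take finite-energy data:

- $\gamma>0$, and $p:\mathbb R\to[0,\infty)$ is bounded and Lipschitz.
- The potential is $F=\widehat\beta+\lambda$. Here $\widehat\beta:\mathbb R\to[0,\infty]$ is convex, proper and lower semicontinuous, $\beta=\partial\widehat\beta$, and $\lambda\ge0$ is $C^1$ with Lipschitz derivative $\pi=\lambda'$.
- $u_0\in V$, $\widehat\beta(u_0)\in L^1(\Omega)$, and $\mu_0,\sigma_0\in H$.

Let $-\infty\le a<b\le\infty$ be the endpoints of $\operatorname{dom}\widehat\beta$. We disregard the trivial case of a one-point domain.

A **solution** is a quadruple $(\mu,u,\sigma,\xi)$ with
$$u\in L^\infty(V)\cap L^2(W),\quad \mu,\sigma\in L^2(V),\quad \xi\in L^2(H),\quad u,\alpha\mu,\sigma\in H^1(V^*),\quad \tau u\in H^1(H),$$
which satisfies (1.1) and (1.3) in $V^*$, (1.2) almost everywhere, and the initial conditions.

### Previous results

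The relaxed problem is well posed. For $\alpha=\tau$ and $\mu_0,\sigma_0\in V$, it has a unique solution with $\mu,u,\sigma\in H^1(H)\cap L^2(W)$ [1, Thm. 2.2]. For independent $\alpha,\tau$ and the data above, it has a unique solution in our sense [3, Thm. 2.2, written with $\gamma=1$].

For $(P_0)$ with general $p$, the best results I know all require $F$ to be finite on $\mathbb R$ and of controlled growth.

- Colli, Gilardi and Hilhorst [1, Thm. 2.6] proved subsequential convergence as $\alpha=\tau\to0$ for $C^3$ potentials of at most quartic growth. They proved uniqueness when $u_0\in W$.
- Frigeri, Grasselli and Rocca [2] proved existence for $F\in C^2(\mathbb R)$ with $|F'|\le C(1+F)$, and uniqueness under a polynomial growth restriction. They also allow some unbounded $p$, which we do not consider. They list the logarithmic potential among the challenging extensions.
- Colli, Gilardi, Rocca and Sprekels [3] proved subsequential convergence when $\operatorname{dom}\widehat\beta=\mathbb R$ and $|\beta|\le C(1+\widehat\beta)$. They obtained uniqueness and the rate $\alpha^{1/2}+\tau^{1/2}$, for the error (1.5) below and for $\mu$ in $L^2(V^*)$, under the condition
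$$F\in C^2(\mathbb R),\qquad |F''(r)|\le C(1+r^4).\tag{1.4}$$

Singular potentials have been treated in neighbouring problems. These include the limit $\tau\to0$ with $\alpha>0$ fixed [4], a hyperbolic relaxation limit with constant $p$ and fixed $\tau>0$ [6], and the case $p\equiv0$, $\tau=0$ with variable mobility [7]. If $\inf p>0$, or if $\mu$ satisfies a Dirichlet condition, the energy estimate controls $\mu$ directly, so singular potentials do not obstruct existence. See [5] for the asymptotic analysis in an abstract operator setting.

For Neumann conditions and degenerate $p$, the difficulty is that $\bar u$ is not conserved and the energy does not control $\bar\mu$.

### New results

A **rest state** is a constant function $c$ with $p(c)=0$. It is **extreme** if $c\in\{a,b\}$.

**Theorem 1 (well-posedness for every potential).**

1. Problem $(P_0)$ has a solution on $[0,T]$, unless $u_0$ is a rest state $c$ with $\beta(c)=\emptyset$. In that case it has none.
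2. The functions $u,\sigma,\nabla\mu$ are unique. The functions $\mu(t),\xi(t)$ are unique for almost every $t$ at which $u(t)$ is not a rest state. If $u(t_0)$ is a rest state $c$, then $u\equiv c$ for $t\ge t_0$, and there $\mu$ can be any square-integrable function of time with values in $\beta(c)+\pi(c)$.
3. If $u_0$ is not an extreme rest state, then no $u(t)$ is. Moreover, $\sqrt t\,\partial_tu\in L^2(V)$ and $\sqrt t\,u\in L^\infty(W)$.

For a solution $(\tilde\mu,\tilde u,\tilde\sigma,\tilde\xi)$ of the relaxed problem, set
$$\mathrm{Err}=\|\tilde u-u\|_{L^\infty(V^*)\cap L^2(V)}+\|\tilde\sigma-\sigma\|_{L^\infty(V^*)\cap L^2(H)}.\tag{1.5}$$

**Theorem 2 (the limit for every potential).** Suppose that $u_0$ is not an extreme rest state. As $\alpha,\tau\to0$ independently,
$$\tilde u\to u\ \text{ in }C(H)\cap L^2(V),\qquad \tilde\sigma\to\sigma\ \text{ in }C(V^*)\cap L^2(H).$$
The triples $(\tilde\mu,\tilde u,\tilde\xi)$ stay bounded in $L^2(V\times W\times H)$, and every weak cluster point gives a solution of $(P_0)$. Assume also:

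> **(R)** If $u(T)$ is a rest state $c$, then $\beta$ is single-valued and Lipschitz near $c$.

Then, for all sufficiently small $\alpha,\tau$,
$$\mathrm{Err}\le C(\alpha^{1/2}+\tau).$$

By Theorem 1(3), condition (R) holds whenever $\beta$ is Lipschitz near each zero of $p$ in $(a,b)$. It therefore holds for the logarithmic and double obstacle potentials with every $p$. It also holds for every potential if $p>0$ on $(a,b)$. We claim no rate when (R) fails.

**Theorem 3 (first order for regular potentials).** Under (1.4), for all sufficiently small $\alpha,\tau$,
$$\mathrm{Err}+\|\tilde\mu-\mu\|_{L^2(\alpha,T;V^*)}\le C(\alpha+\tau).$$

**Theorem 4 (sharpness).** There is an example satisfying (1.4) with $\mathrm{Err}\ge\kappa(\alpha+\tau)$ for some $\kappa>0$ and all small $\alpha,\tau$. For each $\vartheta>1/2$, there is an example satisfying all the hypotheses of Theorem 2 for which the bound $\mathrm{Err}\le C(\alpha^\vartheta+\tau)$ fails.

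The constants may depend on $\Omega$, $T$, the nonlinearities and the data, but never on $\alpha$ or $\tau$.

Two arguments carry the proof. Proposition 3.2 shows that an extreme rest state cannot be reached in finite time, which gives control of $\bar\mu$. In Section 5, an inner variation controls the mean of a *difference* of chemical potentials without any regularity of $\beta$.

Inner variations are a known way to bound a single chemical potential in sharp-interface limits; see Chen [9]. We also use a solution-dependent dual norm, as in the theory of variable mobilities [8, 7].

## 2. Uniform estimates

Put
$$\eta=\sigma/\gamma,\qquad q=\gamma p,\qquad\theta=\eta-\mu,\qquad R=q(u)\theta.$$
Equations (1.1) and (1.3) become
$$\partial_t(\alpha\mu+u)-\Delta\mu=R,\qquad\gamma(\partial_t\eta-\Delta\eta)=-R.\tag{2.1}$$
Let $L$ be a Lipschitz constant for both $q$ and $\pi$. The letter $\kappa$ denotes positive constants.

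**Lemma 2.1.** Let $w\in W$ and $\zeta\in H$, with $\zeta\in\beta(w)$ a.e. Then $(\zeta,\Delta w)\le0$. Moreover, for $X\in C_c^\infty(\Omega;\mathbb R^3)$,
$$(-\Delta w+\zeta+\pi(w),X\cdot\nabla w)=J_X(w),\tag{2.2}$$
where
$$J_X(w)=\int_\Omega\Big[\nabla w\cdot(DX)\nabla w-\big(\tfrac12|\nabla w|^2+F(w)\big)\operatorname{div}X\Big].$$

*Proof.* For the Moreau–Yosida approximations, integration by parts gives
$$(\beta_\varepsilon(w),\Delta w)\le0,\qquad(\beta_\varepsilon(w),X\cdot\nabla w)=-\int_\Omega\widehat\beta_\varepsilon(w)\operatorname{div}X.$$
We have $|\beta_\varepsilon(w)|\le|\zeta|$ and $0\le\widehat\beta_\varepsilon(w)\le\widehat\beta(w)\in L^1$. By dominated convergence, both statements hold with $\widehat\beta$ and the minimal section $\beta^\circ$.

The functions $\zeta$ and $\beta^\circ(w)$ differ only where $w$ takes one of the countably many values at which $\beta$ is multivalued. On that set, $\nabla w=0$ and $\Delta w=0$ a.e. We may therefore replace $\beta^\circ(w)$ by $\zeta$. The other terms of (2.2) follow by integration by parts. ∎

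For a relaxed solution, define
$$E=\tfrac\alpha2\|\mu\|^2+\tfrac12\|\nabla u\|^2+\int_\Omega F(u)+\tfrac\gamma2\|\eta\|^2,$$
$$D=\|\nabla\mu\|^2+\gamma\|\nabla\eta\|^2+\int_\Omega q(u)\theta^2+\tau\|\partial_tu\|^2.$$
As in [1, 3], testing (2.1) by $\mu,\eta$ and (1.2) by $\partial_tu$ gives $E(t)+\int_0^tD=E(0)$. The integral of $\alpha\mu+u+\sigma$ is conserved. Hence
$$
\begin{aligned}
&\sqrt\alpha\|\mu\|_{L^\infty(H)}+\|u\|_{L^\infty(V)}+\|\eta\|_{L^\infty(H)\cap L^2(V)}+\|D\|_{L^1(0,T)}\\
&\qquad+\|R\|_{L^2(H)}+\|\partial_t(\alpha\mu+u)\|_{L^2(V^*)}+\|\partial_t\eta\|_{L^2(V^*)}\le C.
\end{aligned}\tag{2.3}
$$
This bound and those of the next lemma are uniform for $\mu_0,\sigma_0$ in bounded subsets of $H$.

**Lemma 2.2.** Let $\mathcal K\subset H$ be a compact set of functions with values between $a$ and $b$, containing no extreme rest state. There are $\delta,\alpha_0,C>0$ with the following property. If $\alpha\le\alpha_0$, $S\le T$, and a relaxed solution satisfies $\operatorname{dist}_H(u(t),\mathcal K)\le\delta$ on $[0,S]$, then
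$$\|\mu\|_V+\|\eta\|_V+\|u\|_W+\|\xi\|\le C(1+D^{1/2})\quad\text{a.e. in }(0,S),\tag{2.4}$$
$$\operatorname*{ess\,sup}_{0<t<S}tD(t)+\int_0^St\big(\|\partial_tu\|_V^2+\alpha\|\partial_t\mu\|^2\big)\,dt\le C,\tag{2.5}$$
$$\|\partial_tu\|_{L^2(\alpha,S;V^*)}\le C.\tag{2.6}$$

*Proof.* **Step 1: the mean of $\mu$.** Each $w\in\mathcal K$ satisfies $\int q(w)>0$ or $\bar w\in(a,b)$. By compactness, there are $\delta,\kappa>0$ and a compact interval $I\subset(a,b)$ such that every $w$ within distance $\delta$ of $\mathcal K$ satisfies $\int q(w)\ge\kappa$ or $\bar w\in I$.

If $\int q(u)\ge\kappa$, Poincaré's inequality gives
$$\kappa\bar\theta^{\,2}\le2\int_\Omega q(u)\theta^2+C\|\nabla\theta\|^2\le CD.$$
Since $\bar\eta$ is bounded, $|\bar\mu|\le C(1+D^{1/2})$.

If $\bar u\in I$, we use the standard argument of [11]. Choose $d>0$ with $I+[-d,d]\subset(a,b)$. The subgradient inequality, evaluated at $\bar u+d\operatorname{sign}\xi$, gives
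$$d|\xi|\le\xi(u-\bar u)+C.$$
Testing (1.2) by $u-\bar u$ therefore yields $\|\xi\|_1\le C(1+D^{1/2})$. Integrating (1.2) gives the same bound for $|\bar\mu|$.

Finally, Lemma 2.1 gives $\|\Delta u\|^2+\|\xi\|^2\le\|\mu-\tau\partial_tu-\pi(u)\|^2$. This proves (2.4).

**Step 2: smoothing.** Since $R,\partial_tu\in L^2(H)$, linear parabolic regularity gives
$$\mu,\eta\in H^1(s,T;H)\cap L^2(s,T;W)\subset C([s,T];V)\qquad(s>0).$$
Take a time difference quotient of (1.2), test by the difference quotient of $u$, and use the monotonicity of $\beta$. In the limit, $\partial_tu\in L^2_{\rm loc}(0,S;V)$ and, in distributions,
$$\frac\tau2\frac d{dt}\|\partial_tu\|^2+\|\nabla\partial_tu\|^2\le(\partial_t\mu,\partial_tu)+L\|\partial_tu\|^2.$$
Test (2.1) by $\partial_t\mu$ and $\partial_t\eta$, and add the results to this inequality. Because
$$-(R,\partial_t\theta)=-\frac12\frac d{dt}\int_\Omega q(u)\theta^2+\frac12\int_\Omega\theta^2\,\partial_tq(u),$$
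we obtain
$$\tfrac12D'+\alpha\|\partial_t\mu\|^2+\|\partial_tu\|_V^2\le C\|\partial_tu\|^2+C\|\theta\|_V^4.$$

By (2.1),
$$\|\partial_tu\|_*\le\alpha\|\partial_t\mu\|+CD^{1/2}.\tag{2.7}$$
Use (2.4), (2.7) and $\|w\|^2\le\|w\|_V\|w\|_*$. For small $\alpha$, they give
$$D'+N\le k(1+D),\qquad N=\alpha\|\partial_t\mu\|^2+\|\partial_tu\|_V^2,\qquad k=C(1+\|\theta\|_V^2).$$
The function $k$ is continuous on $(0,S]$ and uniformly bounded in $L^1(0,S)$. Thus $G=(1+D)\exp(-\int_0^tk)$ satisfies
$$G(t)+\kappa\int_s^tN\le G(s)\qquad\text{for a.e. }s<t.$$
Integrating over $s\in(0,t)$ proves (2.5). Estimate (2.6) follows from (2.5) and (2.7), since $\alpha^2\le\alpha t$ for $t\ge\alpha$. ∎

## 3. Rest states

Consider a solution of $(P_0)$ and put $v=u-c$, where $c\in\mathbb R$. Testing the first equation of (2.1) by $v$ gives
$$\frac12\frac d{dt}\|v\|^2=-\|\Delta v\|^2+(\xi,\Delta u)+(\pi(u)-\pi(c),\Delta v)+(R,v).$$
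By Lemma 2.1 and elliptic regularity,
$$\frac d{dt}\|v\|^2+\kappa\|v\|_W^2\le C\|v\|^2+2(R,v).\tag{3.1}$$

**Lemma 3.1.** If $u(t_0)$ is a rest state $c$, then for $t\ge t_0$ we have $u\equiv c$ and $\nabla\mu=0$, and $\sigma$ solves the Neumann heat equation.

*Proof.* Since $q(u)\le L|v|$ and $W\subset L^\infty(\Omega)$,
$$2|(R,v)|\le2L\|\theta\|\,\|v\|\,\|v\|_\infty\le\kappa\|v\|_W^2+C\|\theta\|^2\|v\|^2.$$
Gronwall's lemma in (3.1) gives $v=0$. Then $R=0$, and the other claims follow from (2.1). ∎

The next proposition assumes no bound on $\bar\mu$ or $\xi$ up to the final time.

**Proposition 3.2.** Suppose that $(\mu,u,\sigma,\xi)$ solves $(P_0)$ on $[0,S]$ for every $S<T_*$, where $0<T_*<\infty$, and that
$$u\in C([0,T_*];H),\qquad|\nabla\mu|,\ R\in L^2(0,T_*;H).$$
If $u(t)$ is not an extreme rest state for any $t<T_*$, then neither is $u(T_*)$.

*Proof.* Suppose otherwise. By changing the signs of all unknowns and reflecting $F$ and $p$, we may assume $u(T_*)\equiv a$ and $q(a)=0$. Put
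$$v=u-a\ge0,\qquad M=\int_\Omega v,\qquad Y=\|\nabla\mu\|,\qquad Z=\|v\|_W,\qquad G=\frac{Z^2}{\|v\|}.$$
Then $M>0$ on $[0,T_*)$ and $M(T_*)=0$. Also $0\le q(u)\le Lv$.

Dividing (3.1) by $2\|v\|$ gives
$$\frac d{dt}\|v\|+\frac\kappa2G\le C\|v\|+\|R\|.$$
Consequently,
$$G\in L^1(0,T_*).\tag{3.2}$$
We also have
$$Z^2\le CG,\qquad\|v\|^2\le M\|v\|_\infty\le CMZ.\tag{3.3}$$

Fix $d>0$ with $a+d<b$. By monotonicity, $\xi$ is bounded above by a constant on $\{v\le d\}$. Therefore
$$\mu\le-\Delta v+C\quad\text{on }\{v\le d\}.\tag{3.4}$$
We claim that, for almost every $t$ close to $T_*$,
$$\int_\Omega q(u)\mu\le CM(1+Y^2+G).\tag{3.5}$$

*Case 1: $\|v\|_\infty\le d$.* By (3.4) and (3.3),
$$\int_\Omega q(u)\mu\le C\|v\|Z+CM\le CM(G+1).$$

*Case 2: $\|v\|_\infty>d$.* Then $Z\ge\kappa$. Near $T_*$ we have $M\le d|\Omega|/2$, so $|\{v\le d\}|\ge|\Omega|/2$. Averaging (3.4) over this set and using Poincaré's inequality gives $\bar\mu\le C(1+Y+Z)$. Since $\|\mu-\bar\mu\|_6\le CY$,
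$$\int_\Omega q(u)\mu\le CM(1+Y+Z)+CY\|v\|_{6/5}.$$
Interpolation gives $\|v\|_{6/5}\le M^{2/3}\|v\|^{1/3}$. Using (3.3), $Z\ge\|v\|$ and $Z\ge\kappa$, we find
$$\frac{\|v\|_{6/5}^2}{M^2}\le\Big(\frac{\|v\|}M\Big)^{2/3}\le C\Big(\frac Z{\|v\|}\Big)^{2/3}\le C\frac Z{\|v\|}\le CG.$$
Young's inequality now proves (3.5).

The function $\eta$ solves a heat equation with source in $L^2(0,T_*;H)$, so $\eta\in L^2(T_*/2,T_*;W)$. Since $M'=\int_\Omega q(u)(\eta-\mu)$, we obtain
$$(\log M)'\ge-C\big(1+Y^2+G+\|\eta\|_\infty\big)$$
near $T_*$. By (3.2), the right side is integrable up to $T_*$. This contradicts $M(T_*)=0$. ∎

## 4. Compactness and existence

**Proposition 4.1.** Suppose that $u_0$ is not an extreme rest state. Let $(\mu_j,u_j,\sigma_j,\xi_j)$ be relaxed solutions with $\alpha_j,\tau_j\to0$ and data $(\mu_0,u_0,\sigma_0^j)$, where $\sigma_0^j\to\sigma_0$ in $H$. Along a subsequence,
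$$u_j\to u\ \text{ in }C(H)\cap L^2(V),\qquad\sigma_j\to\sigma\ \text{ in }C(V^*)\cap L^2(H),$$
and $(\mu_j,u_j,\xi_j)\rightharpoonup(\mu,u,\xi)$ in $L^2(V\times W\times H)$. The limit solves $(P_0)$, no $u(t)$ is an extreme rest state, and
$$\sqrt t\,\partial_tu\in L^2(V),\qquad\sqrt t\,u\in L^\infty(W),\qquad\partial_tu\in L^1(H).\tag{4.1}$$

*Proof.* By (2.3) and the Arzelà–Ascoli theorem, $\alpha_j\mu_j+u_j$ and $\sigma_j$ are relatively compact in $C(V^*)$. Moreover, $\alpha_j\mu_j\to0$ in $C(H)$. Interpolation with (2.3) gives a subsequence with $u_j\to u$ in $C(H)$ and $\sigma_j\to\sigma$ in $C(V^*)\cap L^2(H)$.

Let $S\le T$ be such that $\mathcal K=u([0,S])$ contains no extreme rest state. Lemma 2.2 applies for large $j$. Along a further subsequence, $(\mu_j,u_j,\xi_j)$ thus converges weakly in $L^2(0,S;V\times W\times H)$. By interpolation, $u_j\to u$ in $L^2(0,S;V)$.

Maximal monotonicity gives $\xi\in\beta(u)$. Since $q(u_j)$ is uniformly bounded and converges in measure, $R_j\rightharpoonup q(u)\theta$ in $L^2(0,S;H)$. Also $\tau_j\partial_tu_j\to0$ in $L^2(H)$. Hence the limit solves $(P_0)$ on $[0,S]$. By (2.3), its bounds for $\nabla\mu$ and $R$ in $L^2(0,S;H)$ do not depend on $S$.

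Suppose there were a first time $T_*\in(0,T]$ at which $u$ is an extreme rest state. A diagonal argument with $S\uparrow T_*$ would give a solution contradicting Proposition 3.2. We may therefore take $S=T$.

The first two assertions of (4.1) follow from (2.4) and (2.5). The third follows from Hölder's inequality and
$$\|\partial_tu\|\le t^{-1/4}\big(\sqrt t\,\|\partial_tu\|_V\big)^{1/2}\|\partial_tu\|_*^{1/2}.\qquad∎$$

A sequence as in the proposition exists by [1, Thm. 2.2]: take $\alpha_j=\tau_j$, $\mu_0=0$ and $\sigma_0^j\in V$. Thus $(P_0)$ has a solution satisfying (4.1) whenever $u_0$ is not an extreme rest state. We fix one and call it the *reference solution*.

## 5. The stability inequality

Let $(\mu,u,\sigma,\xi)$ be the reference solution. We compare it with $(\tilde\mu,\tilde u,\tilde\sigma,\tilde\xi)$, which is either

- any solution of $(P_0)$, in which case $\alpha=\tau=0$ and constants may depend on its norms; or
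- a relaxed solution satisfying (2.3)–(2.6) with $S=T$.

Set
$$e=\tilde u-u,\quad m=\tilde\mu-\mu,\quad n=\tilde\eta-\eta,\quad\rho=e+\alpha\tilde\mu,\quad\Lambda=(\tilde\xi-\xi,e)\ge0.$$
Subtracting the equations gives, for all $z,y\in V$,
$$
\begin{aligned}
&\langle\partial_t\rho,z\rangle+\gamma\langle\partial_tn,y\rangle+(\nabla m,\nabla z)+\gamma(\nabla n,\nabla y)+\int_\Omega q(u)(m-n)(z-y)\\
&\qquad=\int_\Omega\big(q(\tilde u)-q(u)\big)\tilde\theta\,(z-y).
\end{aligned}\tag{5.1}
$$

### A functional that detects constants

The bilinear form in (5.1) does not control the mean of $m$ when $q(u(t))\equiv0$. To repair this, we choose a linear functional $\ell_t$ on $V$ for $t$ near a given time $t_0$.

- **Type I.** If $u(t_0)$ is constant and not a rest state, set $\ell_t=0$.
- **Type II.** If $u(t_0)$ is not constant, choose $X\in C_c^\infty(\Omega;\mathbb R^3)$ with $\int X\cdot\nabla u(t_0)=1$, and set
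$$\ell_t(z)=\int_\Omega z\,X\cdot\nabla u(t)=-\int_\Omega u(t)\operatorname{div}(zX).$$
- **Type III.** If $u(t_0)$ is a rest state $c$ near which $\beta$ is Lipschitz, set $\ell_t(z)=\int_\Omega z$.

Since $u\in C(H)$, in each case there is a relative neighbourhood of $t_0$ in $[0,T]$ on which
$$\int_\Omega q(u(t))+\ell_t(1)^2\ge\kappa,\qquad\|\ell_t\|_*\le C,\qquad\|\ell_t-\ell_s\|_*\le C\|u(t)-u(s)\|.\tag{5.2}$$

For type III, choose $d>0$ such that $\beta$ is Lipschitz on $[c-2d,c+2d]$. Shrink the neighbourhood so that $\|u(t)-c\|_\infty\le d$ on it. If $t_0=0$, this is possible by Lemma 3.1. If $t_0>0$, it is possible because (4.1) and the compact embedding $W\subset C(\overline\Omega)$ imply $u\in C((0,T];C(\overline\Omega))$.

Call a closed interval *admissible* if it lies in one of these neighbourhoods.

**Lemma 5.1.** On an admissible interval,
$$|\ell_t(m)|\le g\|e\|_V+f+C\Lambda,\qquad\|g\|_{L^2(0,T)}\le C,\qquad\|f\|_{L^1(0,T)}\le C(\alpha+\tau),\tag{5.3}$$
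with $f,g\ge0$. The term $C\Lambda$ is present only for type III.

*Proof.* Take $g=C(1+\|\xi\|+\|\tilde\xi\|+\|\tilde\mu\|)$. Put $f=0$ if $\alpha=\tau=0$, and otherwise
$$f=\begin{cases}C\tau\|\partial_t\tilde u\|,&t<\alpha,\\ C\tau\|\partial_t\tilde u\|_*(1+\|\tilde u\|_W),&t>\alpha.\end{cases}$$
By (2.3), (2.4) and (2.6), $\|f\|_{L^1}\le C(\sqrt{\alpha\tau}+\tau)$.

For type II, apply (2.2) to both solutions. This gives
$$\ell_t(m)=J_X(\tilde u)-J_X(u)-(\tilde\mu,X\cdot\nabla e)+\tau(\partial_t\tilde u,X\cdot\nabla\tilde u).$$
Convexity implies
$$|\widehat\beta(\tilde u)-\widehat\beta(u)|\le(|\tilde\xi|+|\xi|)\,|e|.$$
Since both phase fields are bounded in $L^\infty(V)$, it follows that
$$|J_X(\tilde u)-J_X(u)|\le C(1+\|\xi\|+\|\tilde\xi\|)\|e\|_V.$$
The other two terms are bounded by $C\|\tilde\mu\|\|e\|_V$ and $f$, respectively.

For type III, distinguishing $|e|\le d$ from $|e|>d$ gives
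$$|\tilde\xi-\xi|\le C|e|+d^{-1}(\tilde\xi-\xi)e.$$
Integrating the difference of the equations (1.2) then proves (5.3). ∎

### The differential inequality

**Proposition 5.2.** Fix an admissible interval. For type III, assume that $\sup_t(\|\rho\|_*+\|n\|_*)$ is below a suitable positive constant independent of $\alpha,\tau$. Then there is an absolutely continuous function $\Psi$ on the interval, uniformly comparable to
$$\|\rho\|_*^2+\|n\|_*^2+\tau\|e\|^2,$$
such that
$$\Psi'+\|e\|_V^2+\gamma\|n\|^2+2\alpha\|m\|^2\le h\Psi+r-2\alpha(m,\mu).\tag{5.4}$$
Here $h,r\ge0$, $\|h\|_{L^1}\le C$ and $\|r\|_{L^1}\le C(\alpha+\tau)^2$.

*Proof.* Define the symmetric operator $A_t:V^2\to(V^*)^2$ by
$$
\begin{aligned}
\langle A_t(z_1,y_1),(z,y)\rangle={}&(\nabla z_1,\nabla z)+\gamma(\nabla y_1,\nabla y)+(y_1,y)\\
&+\int_\Omega q(u(t))(z_1-y_1)(z-y)+\ell_t(z_1)\ell_t(z).
\end{aligned}
$$
It is uniformly bounded. It is also uniformly coercive: its quadratic form controls $\|\nabla z\|^2$ and $\|y\|_V^2$, and (5.2) gives
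$$\kappa\bar z^{\,2}\le C\Big(\int_\Omega q(u)(z-y)^2+\ell_t(z)^2+\|y\|^2+\|z-\bar z\|_V^2\Big).$$
By (5.2) and $V\subset L^4(\Omega)$, we have in operator norm
$$\|A_t^{-1}-A_s^{-1}\|\le C\|A_t-A_s\|\le C\int_s^t\|\partial_tu\|\qquad(s<t).\tag{5.5}$$

Put
$$U=(\rho,\gamma n),\qquad(z,y)=A_t^{-1}U,\qquad\Phi=\langle U,A_t^{-1}U\rangle,\qquad\Psi=\Phi+\tau\|e\|^2.$$
Then $\Phi$ is comparable both to $\|\rho\|_*^2+\|n\|_*^2$ and to $\|z\|_V^2+\|y\|_V^2$. By (4.1) and (5.5), $\Phi$ is absolutely continuous and
$$\Phi'\le2\langle\partial_tU,(z,y)\rangle+C\|\partial_tu\|\Phi.$$

Use this pair $(z,y)$ in (5.1). Symmetry gives $\langle A_t(m,n),(z,y)\rangle=(m,\rho)+\gamma\|n\|^2$. Therefore
$$\tfrac12\Phi'+(m,\rho)+\gamma\|n\|^2\le C\big(\|n\|+|\ell_t(m)|+\|\tilde\theta\|\,\|e\|_V\big)\Phi^{1/2}+C\|\partial_tu\|\Phi.\tag{5.6}$$

Next, $(m,\rho)=(m,e)+\alpha\|m\|^2+\alpha(m,\mu)$. Equation (1.2) gives
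$$(m,e)\ge\frac\tau2\frac d{dt}\|e\|^2+\tau\langle\partial_tu,e\rangle+\|e\|_V^2+\Lambda-(L+1)\|e\|^2,$$
and
$$\|e\|^2\le\|e\|_V\|e\|_*\le\|e\|_V\big(C\Phi^{1/2}+\alpha\|\tilde\mu\|\big).$$

Insert these estimates and (5.3) into (5.6). For type III, the smallness assumption ensures that the term $C\Lambda\Phi^{1/2}$ is absorbed by $\Lambda$. By Young's inequality, the left side of (5.4) is at most
$$C\big(1+g^2+\|\tilde\theta\|^2+\|\partial_tu\|\big)\Psi+Cf\Psi^{1/2}+C\tau^2\|\partial_tu\|_*^2+C\alpha^2\|\tilde\mu\|^2-2\alpha(m,\mu).$$
If $\alpha=\tau=0$, then $f=0$. Otherwise use
$$f\Psi^{1/2}\le\frac f{\alpha+\tau}\Psi+(\alpha+\tau)f.$$
In both cases, (5.3) gives the stated bounds on $h$ and $r$. ∎

## 6. Proofs of Theorems 1–3

### Proof of Theorem 1

Suppose first that $u_0$ is a rest state $c$. By Lemma 3.1, every solution has $u\equiv c$, and $\sigma$ solves the heat equation. The remaining equations say exactly that $\mu(t)$ is a constant in $\beta(c)+\pi(c)$. This proves all the assertions in this case.

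Otherwise, Section 4 gives existence and assertion (3). Compare the reference solution with any other solution having the same data. Let $T_0$ be the first time at which $u$ is a rest state, with $T_0=T$ if there is none.

For $S<T_0$, compactness lets us divide $[0,S]$ into finitely many admissible intervals of types I and II. On each, (5.4) gives $\Psi'\le h\Psi$. Applying Gronwall's lemma successively yields $e=n=0$ on $[0,S]$.

Taking $(z,y)=(m,0)$ in (5.1) now gives
$$\|\nabla m\|^2+\int_\Omega q(u)m^2=0.$$
Also $\ell_t(m)=0$ by (5.3). Thus $m=0$ by (5.2), and $\tilde\xi=\xi$ by (1.2).

By continuity, the two pairs $(u,\sigma)$ agree at $T_0$. If $T_0<T$, the first paragraph applies to both solutions from time $T_0$ onward. ∎

### Proof of Theorem 2

By Proposition 4.1 and Theorem 1, every sequence $(\alpha_j,\tau_j)\to0$ has a subsequence along which $(\tilde u,\tilde\sigma)$ converges to the same pair $(u,\sigma)$. Hence the whole family converges.

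Lemma 2.2, with $\mathcal K=u([0,T])$, therefore applies for all small $\alpha,\tau$. This gives the asserted bounds. Proposition 4.1 identifies the weak cluster points. Moreover, $\sup_t(\|\rho\|_*+\|n\|_*)\to0$.

Now assume (R). By Lemma 3.1, any rest state on the trajectory equals $u(T)$. Hence $[0,T]$ can be divided into finitely many admissible intervals, independently of $\alpha,\tau$. Proposition 5.2 applies on each of them for small $\alpha,\tau$.

We have $\Psi(0)\le C\alpha^2$ and
$$-2\alpha(m,\mu)\le2\alpha\|m\|^2+\tfrac\alpha2\|\mu\|^2.$$
Applying Gronwall's lemma to (5.4) on the successive intervals gives
$$\sup_{[0,T]}\big(\|\rho\|_*^2+\|n\|_*^2\big)+\int_0^T\big(\|e\|_V^2+\|n\|^2\big)\le C(\alpha+\tau^2).$$
Finally, (2.3) gives $\|e\|_*\le\|\rho\|_*+C\alpha^{1/2}$. ∎

### Proof of Theorem 3

Under (1.4) there are no extreme rest states. Define $B(w)=-\Delta w+F'(w)$. By the embeddings $V\subset L^6(\Omega)$ and $L^{6/5}(\Omega)\subset V^*$, the map $B:V\to V^*$ is Lipschitz on bounded sets. Since $\mu=B(u)$,
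$$\mu\in L^\infty(V^*),\qquad\|\partial_t\mu\|_*\le C\|\partial_tu\|_V,\qquad\|m-\tau\partial_t\tilde u\|_*\le C\|e\|_V.\tag{6.1}$$
In particular, $\ell_t(z)=\int_\Omega z$ satisfies (5.2) and (5.3) on all of $[0,T]$, without the term $C\Lambda$. The proof of Proposition 5.2 thus gives (5.4) on $[0,T]$.

We estimate its last term more accurately. Put $t_1=\alpha\tau$. Since $\|\mu\|^2\le\|\mu\|_*\|\mu\|_V$, we have $\int_0^{t_1}\|\mu\|^2\le Ct_1^{1/2}$. Together with (2.3), this gives
$$\alpha\tau\int_0^{t_1}|(\partial_t\tilde u,\mu)|\le C\alpha\tau^{1/2}t_1^{1/4}=C\alpha^{5/4}\tau^{3/4}\le C(\alpha+\tau)^2.$$

For $t>t_1$, both $e$ and $\mu$ belong to $H^1(t_1,t;V^*)\cap L^2(t_1,t;V)$. Integration by parts gives
$$\int_{t_1}^t(\partial_t\tilde u,\mu)=\int_{t_1}^t\langle\partial_tu,\mu\rangle+\big[(e,\mu)\big]_{t_1}^t-\int_{t_1}^t\langle\partial_t\mu,e\rangle.$$
The first two terms are uniformly bounded. By (4.1) and (6.1), the last is at most $Ct_1^{-1/2}\|e\|_{L^2(0,t;V)}$ in modulus.

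Combining these bounds with the third estimate in (6.1), we find for every $t\le T$
$$
\begin{aligned}
\Big|2\alpha\int_0^t(m,\mu)\Big|&\le C(\alpha+\tau)^2+C(\alpha+\sqrt{\alpha\tau})\|e\|_{L^2(0,t;V)}\\
&\le C(\alpha+\tau)^2+\frac12\int_0^t\|e\|_V^2.
\end{aligned}
$$
Integrating (5.4) and applying Gronwall's lemma yields
$$\|\rho\|_{L^\infty(V^*)}+\|e\|_{L^2(V)}+\|n\|_{L^\infty(V^*)\cap L^2(H)}\le C(\alpha+\tau).$$

To bound $e$ in $L^\infty(V^*)$, multiply (1.2) by $\alpha$ and use $\alpha\tilde\mu=\rho-e$. This gives
$$\alpha\tau\,\partial_te+e=\rho-\alpha B(\tilde u)-\alpha\tau\,\partial_tu,\qquad e(0)=0.$$
By variation of constants,
$$\|e\|_{L^\infty(V^*)}\le\|\rho\|_{L^\infty(V^*)}+C\alpha+\sqrt{\alpha\tau}\,\|\partial_tu\|_{L^2(V^*)}\le C(\alpha+\tau).$$
The estimate for $m$ follows from (6.1) and (2.6). ∎

## 7. Proof of Theorem 4

Take $\gamma=1$, $p\equiv1$, $\lambda=0$, $\mu_0=\sigma_0=0$, and constant $u_0$. There are no rest states, so Theorem 2 applies.

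The relaxed solutions are spatially constant. Indeed, in the variables $(\tilde u,\alpha\tilde\mu+\tilde u,\tilde\sigma)$, the spatially constant system is a subdifferential flow in $\mathbb R^3$ with a linear perturbation. It has an $H^1$ solution [12, Ch. III], which is the PDE solution by uniqueness. The limit is spatially constant as well.

**The lower bound $\alpha+\tau$.** Take $\widehat\beta(r)=r^2/2$ and $u_0=1$. Then
$$\mu(t)=u(t)=\tfrac12\big(1+\exp(-2t)\big).$$
Conservation of mass and the nutrient equation give
$$\alpha\tilde\mu=-(e+n),\qquad n'=\tau\tilde u'+e-n.$$
Integrating both identities, we obtain
$$\alpha\Big|\int_0^T\tilde\mu\Big|+\tau|\tilde u(T)-1|\le C\,\mathrm{Err}.$$
As $\alpha,\tau\to0$, we have $\int_0^T\tilde\mu\to\int_0^Tu>0$ and $\tilde u(T)\to u(T)<1$. Hence $\mathrm{Err}\ge\kappa(\alpha+\tau)$.

**The exponent $1/2$.** Fix $s\in(0,1)$, and take
$$\widehat\beta(r)=\begin{cases}(1-r^s)^+,&r\ge0,\\+\infty,&r<0,\end{cases}\qquad u_0=0,\qquad\tau=\alpha^2.$$
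The energy identity gives
$$\int_0^T\big(|(\alpha\tilde\mu+\tilde u)'|^2+\tau|\tilde u'|^2\big)\le1,$$
and in the limit $\int_0^T|u'|^2\le1$. Thus, for $t\le\alpha^2$,
$$|\alpha\tilde\mu+\tilde u|\le\alpha,\qquad|u|\le\alpha.$$

Also $\int_0^{\alpha^2}|\tau\tilde u'|^2\le\alpha^2$. Hence $|\tau\tilde u'|\le1$ on a subset of $(0,\alpha^2)$ of positive measure. At almost every time in this subset, (1.2) gives
$$-\alpha\tilde\xi\le\tilde u+2\alpha.$$

Since $\beta(0)=\emptyset$, either $\tilde u\ge1$, or $0<\tilde u<1$ and $-\tilde\xi=s\tilde u^{s-1}\ge s(\tilde u+2\alpha)^{s-1}$. In both cases $\tilde u+2\alpha\ge(s\alpha)^{1/(2-s)}$. Consequently,
$$\tilde u-u\ge(s\alpha)^{1/(2-s)}-3\alpha.$$
It follows that $\mathrm{Err}\ge\kappa\alpha^{1/(2-s)}$ for small $\alpha$.

Given $\vartheta>1/2$, choose $s$ so small that $1/(2-s)<\vartheta$. Then $\mathrm{Err}/(\alpha^\vartheta+\tau)\to\infty$ along $\tau=\alpha^2$. ∎
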